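\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\title{The Exact Connectivity Threshold for $W_v$-Paths in Polyhedral Maps on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $W_v$-path in an embedded graph is a path that never returns to a face it has left. For a closed surface $\Sigma$, let $f(\Sigma)$ be the least local connectivity $\kappa_G(x,y)$ that forces a $W_v$-path between $x$ and $y$ in every graph $G$ polyhedrally embedded in $\Sigma$. Plummer, Ye and Zha proved that $3-\chi(\Sigma)\le f(\Sigma)\le 9-4\chi(\Sigma)$ when $\chi(\Sigma)\le -2$, and asked for the exact value. We show that $f(\Sigma)=5-2\chi(\Sigma)$ for all these surfaces, orientable or not. We also solve their second problem: on any surface, two non-cofacial vertices $x$ and $y$ are joined by at least $\kappa_G(x,y)+2\chi(\Sigma)-4$ internally disjoint $W_v$-paths, and this bound is sharp for every surface. The bound holds for all closed 2-cell embeddings of 3-connected graphs.
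\end{abstract}

\section{Introduction}

A path in the graph of a polytope is a {\it $W_v$-path}, or is {\it non-revisiting}, if it never returns to a facet it has left. The {\it $W_v$-Path Conjecture} of Klee and Wolfe predicted such a path between any two vertices of a simple polytope. Klee \cite{K} proved it in dimension three. In general it is equivalent to the Hirsch Conjecture, which Santos \cite{S} disproved.

The three-dimensional problem has a natural extension to maps on surfaces. Here surfaces are closed and connected, $\chi(\Sigma)$ is the Euler characteristic of $\Sigma$, graphs are simple unless called multigraphs, and faces include their boundaries. An embedding is {\it closed 2-cell} if each face is a closed disk bounded by a cycle. It is {\it polyhedral} if, moreover, the intersection of any two faces is empty, a vertex or an edge; in that case the graph is 3-connected (cf.\ \cite{MT}). A path $P$ {\it revisits} a face $F$ if $F\cap P$ has more than one component, and $P$ is a $W_v$-path if it revisits no face.

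When $\chi(\Sigma)\ge 0$, any two vertices of a polyhedral map on $\Sigma$ are joined by a $W_v$-path. After Klee's theorem for the sphere, this was shown by Barnette for the projective plane \cite{B2} and the torus \cite{B3}, and by Pulapaka and Vince \cite{PV2} for the Klein bottle. On the other hand, Pulapaka and Vince \cite{PV1} found counterexamples on every surface with $\chi(\Sigma)\le -2$.

Plummer, Ye and Zha \cite{PYZ} discovered that high local connectivity restores the property. Write $\kappa_G(x,y)$ for the largest number of internally disjoint $(x,y)$-paths in $G$. Let $f(\Sigma)$ be the least integer $k\ge 3$ such that, in every graph $G$ polyhedrally embedded in $\Sigma$, any two vertices with $\kappa_G(x,y)\ge k$ are joined by a $W_v$-path. The main theorem of \cite{PYZ} gives
\[3-\chi(\Sigma)\le f(\Sigma)\le 9-4\chi(\Sigma)\qquad\text{for }\chi(\Sigma)\le -2,\]
and Problem 5.1 of that paper asks for the exact value when $\chi(\Sigma)\le -1$. We know of no later improvement of these bounds. Our main result determines $f(\Sigma)$ throughout the range $\chi(\Sigma)\le-2$.

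\begin{thm}\label{thm:f}
If $\Sigma$ is a surface with $\chi(\Sigma)\le -2$, then $f(\Sigma)=5-2\chi(\Sigma)$.
\end{thm}

Since $f(\Sigma)=3$ for $\chi(\Sigma)\ge 0$, this accounts for every surface except the one with $\chi(\Sigma)=-1$. We do not determine $f$ for that surface.

Two vertices are {\it cofacial} if some face contains both. Barnette \cite{B1} proved that non-cofacial vertices of a polyhedral map on the sphere are joined by three internally disjoint $W_v$-paths. In \cite{PYZ} the number of such paths is shown to be at least $\kappa_G(x,y)$ on the sphere, $\kappa_G(x,y)-2$ on the projective plane, and $\kappa_G(x,y)+4\chi(\Sigma)-8$ in general. Problem 5.2 of that paper asks for a sharp bound. The next theorem, which supplies the upper bound in Theorem~\ref{thm:f}, halves the general loss and needs less than polyhedrality.

\begin{thm}\label{thm:count}
Let $G$ be a 3-connected graph with a closed 2-cell embedding in a surface $\Sigma$. Any two non-cofacial vertices $x$ and $y$ are joined by at least $\kappa_G(x,y)+2\chi(\Sigma)-4$ internally disjoint $W_v$-paths.
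\end{thm}

This bound is attained by polyhedral maps on every surface, so it solves the second problem. To be precise, for $k\ge 3$ let $w(\Sigma,k)$ be the largest integer such that, in every graph $G$ polyhedrally embedded in $\Sigma$, any two non-cofacial vertices with $\kappa_G(x,y)\ge k$ are joined by that many internally disjoint $W_v$-paths. Define $w^*(\Sigma,k)$ in the same way for closed 2-cell embeddings of 3-connected graphs.

\begin{thm}\label{thm:sharp}
Let $\Sigma$ be a surface and let $k\ge 3$. Then
\begin{itemize}
\item[\upshape(i)] $w^*(\Sigma,k)=\max\{0,\,k+2\chi(\Sigma)-4\}$;
\item[\upshape(ii)] $w(\Sigma,k)=\max\{0,\,k+2\chi(\Sigma)-4\}$ if $\chi(\Sigma)\le -2$;
\item[\upshape(iii)] $w(\Sigma,k)=k+2\chi(\Sigma)-4$ if $\chi(\Sigma)\ge -1$ and $k\ge 6-2\chi(\Sigma)$.
\end{itemize}
\end{thm}

As in \cite{PYZ}, we start from a family of disjoint paths with as few revisits as possible. There, Euler's formula is used to count the homotopy classes of the paths, and two paths are given up in each class. We apply Euler's formula instead to a graph made of the revisiting paths together with one arc witnessing a revisit for each of them. Our examples borrow from \cite{PYZ} the idea of letting the faces at $x$, and also the faces at $y$, cover all the other vertices. The new point is that the two systems of faces can meet along edges rather than at single vertices. This doubles the local connectivity without changing the surface.

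Section 2 contains the rerouting argument. Section 3 proves all the results above except Theorem~\ref{thm:sharp}(iii), which is treated in Section 4.

\section{Chords and removable revisits}

In this section $G$ is a 3-connected graph with a closed 2-cell embedding in $\Sigma$, and $x$ and $y$ are non-cofacial vertices. In particular, they are not adjacent. For a path $P$, we write $uPv$ for its subpath from $u$ to $v$, and $P^\circ$ for the open arc obtained by removing the two ends of $P$. With $c(\cdot)$ denoting the number of components, put
\[r(P)=\sum_F\max\{0,\,c(F\cap P)-1\},\]
where the sum is over all faces. Thus $P$ is a $W_v$-path exactly when $r(P)=0$.

Suppose that $P$ revisits $F$. A {\it chord} of $P$ in $F$ is a simple arc $\alpha$ that runs through the interior of $F$ and joins two vertices $u$ and $v$ in different components of $F\cap P$. Its {\it closed curve} is the simple closed curve $\alpha\cup uPv$. These curves play the role of the dual curves of \cite{PYZ}.

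If $\Delta$ is a closed disk bounded by a cycle of $G$, then each face either lies in $\Delta$ or has its interior disjoint from $\Delta$. Suppose that a path $L$ lies on the boundaries of both $\Delta$ and a face $F\not\subseteq\Delta$. Near any point of $L^\circ$, one side of $L$ is filled by $\Delta$ and the other by $F$. Hence
\begin{equation}\label{eq:side}
\text{every edge, and every face other than $F$, that meets $L^\circ$ lies in $\Delta$.}
\end{equation}

\begin{lemma}\label{lem:disk}
Let $\Delta$ be a closed disk bounded by a cycle $L_1\cup L_2$ of $G$, where $L_1$ and $L_2$ are internally disjoint $(a,b)$-paths. If each $L_i$ lies on the boundary of a face not contained in $\Delta$, then $\Delta$ contains every vertex of $G$.
\end{lemma}

\begin{proof}
By (\ref{eq:side}), no vertex of $\Delta$ other than $a$ and $b$ has a neighbor outside $\Delta$. The cycle $L_1\cup L_2$ has a vertex other than $a$ and $b$. If some vertex were outside $\Delta$, then $\{a,b\}$ would therefore be a vertex cut.
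\end{proof}

The next lemma is a version of \cite[Lemma 2.3]{PYZ}. We prove it in full because our embedding need not be polyhedral.

\begin{lemma}\label{lem:reroute}
Let $\mathcal P$ be a family of internally disjoint $(x,y)$-paths with union $H$. Suppose that some $P\in\mathcal P$ has a chord whose closed curve bounds a closed disk $D$ with interior disjoint from $H$. Then there is an $(x,y)$-path $P'$, internally disjoint from the other paths of $\mathcal P$, such that $r(P')<r(P)$.
\end{lemma}

\begin{proof}
Let the chord $\alpha$ lie in the face $F$ and have ends $u$ and $v$. Then $D\cap H=uPv$. The chord cuts $F$ into two disks, exactly one of which lies in $D$. So $F\not\subseteq D$, and $D$ contains a $(u,v)$-path on the boundary of $F$. Among the vertices of $P$ met along this path, choose two consecutive ones, $a$ and $b$, that lie in different components of $F\cap P$. Let $L$ be the part of the boundary path between them, and let $Q=aPb$. Then $Q\subseteq uPv$ and $L\cap H=\{a,b\}$.

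The cycle $L\cup Q$ bounds a closed disk $\Delta\subseteq D$, and we have $\Delta\cap H=Q$ and $F\not\subseteq\Delta$. If $\Delta$ contained both $x$ and $y$, they would be the ends of $Q$ and would both lie on $F$. Thus
\begin{equation}\label{eq:outside}
\text{some vertex of $G$ lies outside $\Delta$.}
\end{equation}
Let $P'=(P\setminus Q^\circ)\cup L$. This is an $(x,y)$-path internally disjoint from the other members of $\mathcal P$. We compare $P$ and $P'$ on each face $F'$. Note that deleting $Q^\circ$ from $F'\cap P$ can increase the number of components only if $Q\subseteq F'$.

First let $F'=F$. Since $Q\not\subseteq F$, deleting $Q^\circ$ does not increase the number of components. Adding $L$ then merges the components of $a$ and $b$. So $1\le c(F\cap P')<c(F\cap P)$.

Next let $F'\subseteq\Delta$, so that $F'\cap P'=F'\cap L$. Suppose that this set has more than one component. Then $L$ has a subpath $L_1$ that meets $F'$ in exactly its two ends. The boundary of $F'$ and $L_1$ form a theta graph in the disk $\Delta$. One of its two inner regions is the interior of $F'$. The closure of the other is a disk $\Delta'\subseteq\Delta$ bounded by $L_1$ and a path on the boundary of $F'$. Neither $F$ nor $F'$ lies in $\Delta'$, so Lemma~\ref{lem:disk} contradicts (\ref{eq:outside}). Hence $P'$ does not revisit $F'$.

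Finally let $F'\ne F$ and $F'\not\subseteq\Delta$. By (\ref{eq:side}), $F'$ misses $L^\circ$, and so $F'\cap P'=(F'\cap P)\setminus Q^\circ$. Moreover $Q\not\subseteq F'$, for otherwise Lemma~\ref{lem:disk} applied to $\Delta$ would contradict (\ref{eq:outside}). Hence $c(F'\cap P')\le c(F'\cap P)$.

Summing over all faces gives $r(P')<r(P)$.
\end{proof}

Call a family of internally disjoint $(x,y)$-paths {\it optimal} if it has $\kappa_G(x,y)$ members and, subject to this, the sum of $r(P)$ over its members is minimum.

\begin{lemma}\label{lem:optimal}
Let $\gamma$ be the closed curve of a chord of a path in an optimal family. Then every closed disk bounded by $\gamma$ has $x$ or $y$ in its interior. Moreover, $\Sigma$ is not the sphere.
\end{lemma}

\begin{proof}
Let $H$ be the union of the family, and let $\gamma\cap H=uPv$, where $u$ precedes $v$ on the path $P$ from $x$ to $y$. Since $u$ and $v$ are cofacial, we may assume by symmetry that $v\ne y$. We claim that $H\setminus\gamma$ is connected. Its points on paths other than $P$, and its points on $P$ after $v$, are joined to $y$ along their own paths. Its points on $P$ before $u$, if there are any, are joined to $y$ through $x$ and a second path of the family. This proves the claim.

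Consequently, if the interior of a disk bounded by $\gamma$ avoids $y$, then it avoids $H$. By Lemma~\ref{lem:reroute} this contradicts optimality. On the sphere, one of the two disks bounded by $\gamma$ would avoid $y$.
\end{proof}

We also need the following standard form of Euler's inequality. A {\it region} of an embedded multigraph is a component of its complement.

\begin{lemma}\label{lem:euler}
Let $K$ be a connected multigraph, possibly with loops, embedded in $\Sigma$. If every region that is an open disk has a boundary walk of length at least four, then $|E(K)|\le 2(|V(K)|-\chi(\Sigma))$.
\end{lemma}

\begin{proof}
We have $\chi(\Sigma)=|V(K)|-|E(K)|+\sum_R\chi(R)$, where the sum is over the regions. An open disk contributes $1$ and any other region contributes at most $0$. There are at most $2|E(K)|/4$ open disks.
\end{proof}

\section{Polyhedral maps on general surfaces}

We begin with the lower bound on the number of $W_v$-paths and then construct maps that attain it.

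\begin{proof}[Proof of Theorem~\ref{thm:count}]
Take an optimal family, and let $P_1,\ldots,P_b$ be those of its members that are not $W_v$-paths. We must show that $b\le 4-2\chi(\Sigma)$. On the sphere $b=0$ by Lemma~\ref{lem:optimal}. On any other surface $4-2\chi(\Sigma)\ge 2$. So we may assume that $b\ge2$.

For each $i$, choose a face revisited by $P_i$ and a chord $\alpha_i$ of $P_i$ in that face. If the face contains $x$ or $y$, take that vertex as one end of $\alpha_i$. No face contains both $x$ and $y$, so all the remaining ends are internal vertices of their paths, and they are therefore distinct. We draw the chords as follows.
\begin{itemize}
\item In a face containing $x$ or $y$, all chords have this vertex as a common end. We draw them with no other point in common.
\item In any other face that has at least two chords, we choose an interior point, called a {\it hub}. We draw all chords of the face through the hub, with no other point in common.
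\item In each remaining face there is at most one chord, which we draw arbitrarily.
\end{itemize}
If there are $h$ hubs and $q$ chords pass through hubs, then $q\ge 2h$.

Let $K_0$ be the embedded multigraph $\bigcup_{i=1}^b(P_i\cup\alpha_i)$, in which the hubs count as vertices. It is connected, and its minimum degree is at least two because $b\ge2$. For each $i$, contract the path $P_i-\{x,y\}$ within the surface to a vertex $z_i$, keeping all loops and parallel edges. This gives a multigraph $K$ embedded in $\Sigma$. Each $P_i$ contributes two edges to $K$. Each chord contributes two edges if it passes through a hub, and one edge (possibly a loop) otherwise. Hence
\[|V(K)|=b+2+h,\qquad |E(K)|=3b+q.\]

\noindent{\bf Claim:} {\sl No region of $K$ is an open disk whose boundary walk has length at most three.}\medskip

\noindent{\it Proof of the Claim.} Suppose that there is such a region. Let $R$ be the corresponding region of $K_0$, and let $W$ be its boundary walk in $K_0$. Every edge of $K$ is incident with exactly one of the vertices $z_j$, and it then comes from $P_j\cup\alpha_j$. No two distinct vertices $z_j$ are adjacent, so a closed walk of length at most three in $K$ visits only one of them, say $z_i$. Therefore $W$ lies in $P_i\cup\alpha_i$.

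The only cycle of $P_i\cup\alpha_i$ is the closed curve $\gamma_i$ of $\alpha_i$. As $K_0$ has no vertex of degree one, $W$ never turns back along the edge it has just used. A boundary walk uses each edge at most twice, so $W$ runs once or twice around $\gamma_i$. If it ran twice, then at each vertex of $\gamma_i$ the two edges of $\gamma_i$ would form two different corners of $R$, and the vertex would have degree two in $K_0$. But the ends of $\alpha_i$ have degree at least three. So $W$ runs once around $\gamma_i$, and $R\cup\gamma_i$ is a closed disk bounded by $\gamma_i$. Its interior $R$ contains neither $x$ nor $y$, since these are vertices of $K_0$. This contradicts Lemma~\ref{lem:optimal} and proves the Claim.\medskip

By Lemma~\ref{lem:euler}, $3b+q\le 2(b+2+h-\chi(\Sigma))$. Thus
\[b\le 4-2\chi(\Sigma)+2h-q\le 4-2\chi(\Sigma).\qedhere\]
\end{proof}

We now describe the construction from which all our examples come. It uses the familiar encoding of a surface by a 3-edge-colored cubic graph (cf.\ \cite{L}). The parameter $g\ge 1$ will be the Euler genus $2-\chi(\Sigma)$.

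Take $4g$ vertices $i^-,i^+$, where $i\in\mathbb Z_{2g}$. We call $i$ the {\it index} and $\pm$ the {\it sign} of $i^\pm$. Let $e_i=i^-i^+$, and consider the perfect matchings
\[M=\{e_i: i\in\mathbb Z_{2g}\},\qquad A=\{i^+(i+1)^-: i\in\mathbb Z_{2g}\}.\]
Their union is a Hamiltonian cycle. A {\it frame} is a simple cubic graph $J=M\cup A\cup B$, where $B$ is a third perfect matching such that $M\cup B$ is a Hamiltonian cycle and $A\cup B$ consists of $g$ disjoint 4-cycles, called {\it squares}. A frame is determined by its squares.

Attach a disk to each square and to each of the cycles $M\cup A$ and $M\cup B$. Every edge lies on two disks, and the three disks at each vertex close up around it. So we obtain a surface $\Sigma$ with
\[\chi(\Sigma)=4g-6g+(g+2)=2-g.\]
The cyclic order $(M,A,B)$ defines a local orientation at each vertex, and the orientations at the two ends of any edge disagree along that edge. Hence $\Sigma$ is orientable if and only if $J$ is bipartite, that is, if and only if every edge of $B$ joins opposite signs.

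Choose a partition $V(J)=X\cup Y$ such that every square has two vertices in each part. Then subdivide edges of $M$ with a set $T$ of $m$ new vertices, where $m\ge 0$ and $2g+m\ge3$. An edge may receive several new vertices, and we require that every edge of $M$ between $X$ and $Y$ receives at least one. Let $C_x$ and $C_y$ be the cycles obtained from $M\cup A$ and $M\cup B$ respectively. Inside the disk attached to $C_x$, add a vertex $x$ joined to all of $X\cup T$. Inside the disk attached to $C_y$, add a vertex $y$ joined to all of $Y\cup T$. Denote the resulting graph by $G(J,X,T)$. Its embedding in $\Sigma$ is closed 2-cell, and $x$ and $y$ are not cofacial.

\begin{lemma}\label{lem:frame}
The graph $G=G(J,X,T)$ is 3-connected, $\kappa_G(x,y)=2g+m$, and there are at most $m$ internally disjoint $W_v$-paths joining $x$ and $y$.
\end{lemma}

\begin{proof}
Each square has two disjoint edges between $X$ and $Y$, and these edges extend to $2g$ internally disjoint $(x,y)$-paths. The paths $xty$ with $t\in T$ give $m$ more. Since $x$ has degree $2g+m$, we get $\kappa_G(x,y)=2g+m\ge 3$.

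Let $S$ be a set of at most two vertices. If $S$ contains $x$ or $y$, then $C_x-S$ is connected and contains neighbors of both $x$ and $y$. Otherwise $x$ and $y$ lie in the same component of $G-S$, and every other vertex is adjacent to one of them. In both cases $G-S$ is connected.

It remains to show that every $W_v$-path $P$ from $x$ to $y$ meets $T$. Suppose that $P$ does not. Then its second vertex $u$ is in $X$ and its second last vertex $v$ is in $Y$. As $u$ lies on $C_y$, some face contains both $u$ and $y$. This face is not revisited, so it contains $uPy$, and hence $uPv\subseteq C_y$. By symmetry $uPv\subseteq C_x$. The components of $C_x\cap C_y$ are the edges of $M$, possibly subdivided. So $uPv$ is an unsubdivided edge of $M$ between $X$ and $Y$, and there is no such edge.
\end{proof}

To recognize when $G(J,X,T)$ is polyhedral, define a {\it diagonal} of a path or cycle to be a pair of its vertices that are not consecutive on it. The neighbors of $x$ cut $C_x$ into paths, which we call {\it $x$-segments}. Likewise, the neighbors of $y$ cut $C_y$ into {\it $y$-segments}. Each face is bounded by a square, by an $x$-segment together with $x$, or by a $y$-segment together with $y$.

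\begin{lemma}\label{lem:poly}
The embedding of $G=G(J,X,T)$ is polyhedral provided that the following four sets of pairs are mutually disjoint: the edges of $G$, the diagonals of squares, the diagonals of $x$-segments, and the diagonals of $y$-segments.
\end{lemma}

\begin{proof}
A diagonal of a face boundary that contains $x$ pairs it with an internal vertex of an $x$-segment. Such a vertex is not adjacent to $x$ and lies in only one $x$-segment. The same applies to $y$. Next, two squares are disjoint. Since $2g+m\ge 3$, two $x$-segments share at most one vertex, and so do two $y$-segments. Together with the hypothesis, this shows that no diagonal of a face boundary is an edge, and that no pair is a diagonal of two face boundaries.

Thus any two common vertices of two distinct faces are consecutive on one of them, hence adjacent, and hence consecutive on both. If the faces had three common vertices, they would be bounded by the same triangle, which would then be all of $G$. So their intersection is empty, a vertex or an edge.
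\end{proof}

We use the following two families of frames.\medskip

\noindent{\it Orientable surfaces.} Let $g\ge 2$ be even and put $s=g+1$, so that $s$ is coprime to $2g$. Take the squares
\[\bigl(i^+,\ (i+1)^-,\ (i+g)^+,\ (i+g+1)^-\bigr),\qquad 0\le i<g.\]
Here $B=\{i^+(i+s)^-: i\in\mathbb Z_{2g}\}$.\medskip

\noindent{\it Non-orientable surfaces.} Let $g\ge1$. Put $s=1$ if $g\le 3$, $s=g+1$ if $g\ge4$ is even, and $s=g+2$ if $g\ge5$ is odd. Again $s$ is coprime to $2g$. Take the squares
\[\bigl(i^+,\ (i+1)^-,\ (i+s+1)^-,\ (i+s)^+\bigr),\qquad i\text{ even}.\]
Here $B=\{i^+(i+s)^+: i\text{ even}\}\cup\{j^-(j+s)^-: j\text{ odd}\}$.\medskip

In both families each edge of $A$ lies in exactly one square. Also, $M\cup B$ passes through $e_0,e_s,e_{2s},\ldots$ in this order, so it is a Hamiltonian cycle. Thus both families consist of frames, and the signs on $B$ show that the orientability is as stated. Let $X$ consist of the vertices of even index and $Y$ of those of odd index. Every square has two vertices in each part, and no edge of $M$ joins the parts. Place all $m$ vertices of $T$ on $e_0$. For each surface $\Sigma$ of Euler genus $g\ge 1$ and each $m\ge0$ with $2g+m\ge3$, this defines an embedded graph, which we call $G_{\Sigma,m}$.

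In the orientable case, contracting $M$ in $G_{\Sigma,0}$ and merging the resulting parallel edges at $x$ and $y$ gives the quadrangulation on which the orientable examples of \cite[Section 3]{PYZ} are based.

\begin{lemma}\label{lem:large}
If $g=2-\chi(\Sigma)\ge4$, then the embedding of $G_{\Sigma,m}$ is polyhedral for every $m\ge0$.
\end{lemma}

\begin{proof}
Since $g\ge4$, we have $s\ne\pm1$ and $2s\ne0$ in $\mathbb Z_{2g}$. We check the condition of Lemma~\ref{lem:poly}, first for $m=0$. The $x$-segments with more than one edge are
\[\bigl((j-1)^+,\ j^-,\ j^+,\ (j+1)^-\bigr),\qquad j\text{ odd}.\]
The $y$-segments with more than one edge are, for even $i$,
\[\bigl((i-s)^+,\ i^-,\ i^+,\ (i+s)^-\bigr)\quad\text{or}\quad\bigl((i-s)^-,\ i^-,\ i^+,\ (i+s)^+\bigr),\]
according as $\Sigma$ is orientable or not.

Consider pairs with one vertex in $X$ and one in $Y$. No diagonal of a square is of this kind. For edges of $A$ and diagonals of $x$-segments, the indices differ by $\pm1$; the former have opposite signs and the latter have equal signs. For edges of $B$ and diagonals of $y$-segments, the indices differ by $\pm s$; again one of these two types has opposite signs and the other has equal signs. As $s\ne\pm1$, no pair occurs in two of the four sets.

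Now consider pairs inside $X$ or inside $Y$. Define the {\it span} of a pair $\{i^+,j^-\}$ to be $j-i\in\mathbb Z_{2g}$. The edges in question are those of $M$, which have span $0$. The diagonals of $x$-segments in question lie in $X$ and have span $2$. Those of $y$-segments lie in $Y$ and have span $2s$ if $\Sigma$ is orientable and $-2s$ if it is not. So these three sets are disjoint. If $\Sigma$ is orientable, every diagonal of a square has equal signs and so belongs to none of them. If $\Sigma$ is non-orientable, the diagonals of squares have span $s+1$ in $X$ and span $1-s$ in $Y$. Since $s\ne\pm1$, we have $s+1\notin\{0,2\}$ and $1-s\notin\{0,-2s\}$. This settles the case $m=0$.

For $m\ge1$, let $t$ and $t'$ be the vertices of $T$ next to $0^-$ and $0^+$ respectively; they coincide if $m=1$. The $x$-segment $e_0$ is replaced by single edges. The $y$-segment $(u,0^-,0^+,v)$ through $e_0$ is replaced by $(u,0^-,t)$, $(t',0^+,v)$ and $m-1$ single edges. The only new diagonals are $\{u,t\}$ and $\{t',v\}$, and they are not edges because $u,v\in Y$. Every new edge has an end in $T$, so it is not an old diagonal. Hence the condition still holds.
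\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i) and (ii)]
The lower bounds follow from Theorem~\ref{thm:count}. On the sphere, the two apexes of the bipyramid over a $k$-cycle show that $w^*(\Sigma,k)\le w(\Sigma,k)\le k$. On any other surface, put $g=2-\chi(\Sigma)$ and
\[m=\max\{0,\,k-2g\}=\max\{0,\,k+2\chi(\Sigma)-4\}.\]
Then $2g+m\ge k\ge 3$, and Lemma~\ref{lem:frame} applied to $G_{\Sigma,m}$ gives $w^*(\Sigma,k)\le m$. If $\chi(\Sigma)\le-2$, this example is polyhedral by Lemma~\ref{lem:large}, so $w(\Sigma,k)\le m$ as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:f}]
Let $G$ be polyhedrally embedded in $\Sigma$ with $\kappa_G(x,y)\ge5-2\chi(\Sigma)$. If $x$ and $y$ are not cofacial, Theorem~\ref{thm:count} provides a $W_v$-path. If they lie on a face $F$, then a shortest $(x,y)$-path in the boundary of $F$ is a $W_v$-path, since every other face meets $F$ in at most a vertex or an edge. So $f(\Sigma)\le5-2\chi(\Sigma)$.

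By Lemmas~\ref{lem:frame} and~\ref{lem:large}, the graph $G=G_{\Sigma,0}$ is polyhedrally embedded in $\Sigma$, satisfies $\kappa_G(x,y)=4-2\chi(\Sigma)$, and has no $W_v$-path from $x$ to $y$. So $f(\Sigma)\ge5-2\chi(\Sigma)$.
\end{proof}

\section{Polyhedral maps on surfaces of small genus}

Lemma~\ref{lem:large} needs a unit of $\mathbb Z_{2g}$ other than $\pm1$, and there is none for $g\le3$. In this section we show that two well-placed subdivision vertices give polyhedral examples on the four surfaces concerned.

\begin{lemma}\label{lem:small}
Let $\Sigma$ be a surface of Euler genus $g\in\{1,2,3\}$ and let $m\ge2$. Then some $G(J,X,T)$ with $|T|=m$ is polyhedrally embedded in $\Sigma$.
\end{lemma}

\begin{proof}
First let $m=2$, and write $t_i$ for a vertex subdividing $e_i$. For each surface we give the squares and the sets $X$ and $T$. We then display $C_y$, which shows that $M\cup B$ is a Hamiltonian cycle, and the segments with more than one edge. Finally we list the diagonals of the squares, of the $x$-segments and of the $y$-segments, on three separate lines.\medskip

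\noindent{\it The projective plane} ($g=1$): $X=\{0^\pm\}$ and $T=\{t_0,t_1\}$.
\begin{center}
\begin{tabular}{ll}
square & $(0^+1^-0^-1^+)$\\
$C_y$ & $(0^-t_0\,0^+1^+t_1\,1^-)$\\
$x$-segments & $0^+1^-t_1$,\quad $t_1\,1^+0^-$\\
$y$-segments & $t_0\,0^+1^+$,\quad $1^-0^-t_0$\\
diagonals & $0^+0^-$, $1^-1^+$\\
 & $0^+t_1$, $0^-t_1$\\
 & $1^+t_0$, $1^-t_0$
\end{tabular}
\end{center}

\noindent{\it The torus} ($g=2$): $X=\{0^\pm,2^\pm\}$ and $T=\{t_1,t_3\}$.
\begin{center}
\begin{tabular}{ll}
squares & $(0^+1^-2^+3^-)$,\quad $(1^+2^-3^+0^-)$\\
$C_y$ & $(0^-0^+3^-t_3\,3^+2^-2^+1^-t_1\,1^+)$\\
$x$-segments & $0^+1^-t_1$,\quad $t_1\,1^+2^-$,\quad $2^+3^-t_3$,\quad $t_3\,3^+0^-$\\
$y$-segments & $1^+0^-0^+3^-$,\quad $3^+2^-2^+1^-$\\
diagonals & $0^+2^+$, $1^-3^-$, $1^+3^+$, $0^-2^-$\\
 & $0^+t_1$, $2^-t_1$, $2^+t_3$, $0^-t_3$\\
 & $0^+1^+$, $0^-3^-$, $1^+3^-$, $2^+3^+$, $1^-2^-$, $1^-3^+$
\end{tabular}
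\end{center}

\noindent{\it The Klein bottle} ($g=2$): $X=\{0^\pm,3^\pm\}$ and $T=\{t_1,t_2\}$.
\begin{center}
\begin{tabular}{ll}
squares & $(0^+1^-3^-2^+)$,\quad $(1^+2^-3^+0^-)$\\
$C_y$ & $(0^-0^+2^+t_2\,2^-3^+3^-1^-t_1\,1^+)$\\
$x$-segments & $0^+1^-t_1$,\quad $t_1\,1^+2^-t_2$,\quad $t_2\,2^+3^-$\\
$y$-segments & $1^+0^-0^+2^+$,\quad $2^-3^+3^-1^-$\\
diagonals & $0^+3^-$, $1^-2^+$, $1^+3^+$, $0^-2^-$\\
 & $0^+t_1$, $2^-t_1$, $1^+t_2$, $t_1t_2$, $3^-t_2$\\
 & $0^+1^+$, $0^-2^+$, $1^+2^+$, $2^-3^-$, $1^-3^+$, $1^-2^-$
\end{tabular}
\end{center}

\noindent{\it The surface with three crosscaps} ($g=3$): $X=\{0^\pm,1^\pm,3^-,4^+\}$ and $T=\{t_3,t_4\}$.
\begin{center}
\begin{tabular}{ll}
squares & $(0^+1^-4^-3^+)$,\quad $(1^+2^-4^+5^-)$,\quad $(2^+3^-5^+0^-)$\\
$C_y$ & $(0^-0^+3^+t_3\,3^-5^+5^-1^+1^-4^-t_4\,4^+2^-2^+)$\\
$x$-segments & $1^+2^-2^+3^-$,\quad $t_3\,3^+4^-t_4$,\quad $4^+5^-5^+0^-$\\
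$y$-segments & $2^+0^-0^+3^+$,\quad $t_3\,3^-5^+$,\quad $5^-1^+1^-4^-$,\quad $t_4\,4^+2^-$\\
diagonals & $0^+4^-$, $1^-3^+$, $1^+4^+$, $2^-5^-$, $2^+5^+$, $0^-3^-$\\
 & $1^+2^+$, $2^-3^-$, $1^+3^-$, $4^-t_3$, $3^+t_4$, $t_3t_4$, $4^+5^+$, $0^-5^-$, $0^-4^+$\\
 & $0^+2^+$, $0^-3^+$, $2^+3^+$, $5^+t_3$, $1^-5^-$, $1^+4^-$, $4^-5^-$, $2^-t_4$
\end{tabular}
\end{center}

In each example every square has two vertices in $X$. The only edges of $M$ between $X$ and $Y$ are $e_3$ and $e_4$ in the last example, and both are subdivided. Only in the second example does every edge of $B$ join opposite signs, so the surfaces are as named. In each example the listed diagonals are distinct, and none of them is an edge of a square or of $C_y$. By Lemma~\ref{lem:poly}, all four embeddings are polyhedral.

To increase $m$ by one, replace a vertex $t\in T$ by two consecutive subdivision vertices $t'$ and $t''$. The edge $t't''$ is a new $x$-segment and a new $y$-segment, and it has no diagonals. Identifying $t'$ with $t''$ maps every other segment, and every square, isomorphically onto an old one. A failure of the condition of Lemma~\ref{lem:poly} in the new graph would therefore give a failure in the old graph. The lemma follows by induction on $m$.
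\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(iii)]
The lower bound is Theorem~\ref{thm:count}, and the sphere was dealt with in the proof of part (i). Otherwise $g=2-\chi(\Sigma)\in\{1,2,3\}$ and $m=k-2g\ge2$. Lemmas~\ref{lem:small} and~\ref{lem:frame} give $w(\Sigma,k)\le m=k+2\chi(\Sigma)-4$.
\end{proof}

\section{Concluding remarks}

By \cite[Theorem 1.2]{PYZ}, three internally disjoint, pairwise homotopic $(x,y)$-paths in a polyhedral map force a $W_v$-path from $x$ to $y$. When $\chi(\Sigma)\le-2$, two such paths are not enough. Indeed, in $G_{\Sigma,0}$ the paths $x\,0^+1^-y$ and $x\,2^-1^+y$ bound the disk formed by the faces $x\,0^+1^-1^+2^-$ and $y\,1^-1^+$.

Theorem~\ref{thm:sharp} determines $w(\Sigma,k)$ for all but twelve pairs $(\Sigma,k)$, namely those with $-1\le\chi(\Sigma)\le1$ and $3\le k\le5-2\chi(\Sigma)$. The formula cannot hold for all twelve. For instance, it would give $w(\Sigma,4)=0$ on the torus, contrary to \cite{B3}. For each of these pairs we have $w(\Sigma,k)\le w(\Sigma,6-2\chi(\Sigma))=2$, so a positive answer to the following question would settle all of them.

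\begin{prob}
Let $G$ be a graph polyhedrally embedded in a surface $\Sigma$ with $\chi(\Sigma)\ge-1$. Are any two non-cofacial vertices of $G$ joined by two internally disjoint $W_v$-paths?
\end{prob}

\end{document}
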